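\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\erfi}{\operatorname{erfi}}

\begin{document}

\title{Supercurrent Decay in Transverse Quantum Superfluids beyond the Exponential Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transverse quantum fluid (TQF) carries a long-lived supercurrent because phase slips are rare at small flow velocity $v$. Their rate has been known only through the estimate $e^{-v_c/v}$, which ignores momentum conservation. We calculate the rate, including its prefactor, in the harmonic TQF theory to leading order in the phase-slip amplitude. When a slip has to hand momentum $q$ to the superclimbing modes, the exponent itself changes: $v_c$ is replaced by $v_q=v_ce^{2z^2}$, where $\erfi z=q/2v_c$. On a flat edge at zero temperature, multi-excitation decay therefore dominates over impurity-assisted decay at integer filling and is exponentially slower at any other filling. The momentum constraint disappears at irrational tilt, on an infinite edge at positive temperature, and in the incoherent TQF. We also obtain an anomalous power of $v$ generated by a bottleneck, the quantum-to-thermal crossover, and the crossover to the Luttinger liquid under harmonic confinement.
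\end{abstract}

\maketitle

\section{INTRODUCTION}

An edge dislocation with a superfluid core responds to added atoms by climbing \cite{sclimb}. This makes it an infinitely compressible one-dimensional superfluid, the prototype of the transverse quantum fluid (TQF) \cite{RKPS,KPRS,review}. The interpretation of superflow through solid $^4$He in terms of TQF rests on the rate at which such a fluid loses its current. This rate is our subject. We set $\hbar$, $k_B$, the atomic mass, and the lattice period to unity.

\subsection{What the exponential approximation leaves open}

Radzihovsky, Kuklov, Prokof'ev, and Svistunov \cite{RKPS} extremized the action of an instanton pair sitting at one spatial point. They found that the phase-slip probability at flow velocity $v$ behaves as
\be
{\cal P}\sim e^{-v_c/v},\qquad v_c={\pi^2n_s\over 2D},
\label{old}
\ee
where $n_s$ is the superfluid stiffness and $\omega_k=Dk^2$ is the spectrum of superclimbing modes. A similar law holds for the incoherent TQF (iTQF) \cite{KPRS}.

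A phase slip releases momentum as well as energy. With a quadratic spectrum, both can be carried away by a large number of excitations, but Equation~\ref{old} does not tell how likely this is. In their review, Kuklov, Pollet, Prokof'ev, and Svistunov \cite{review} ask whether this channel can compete with slips at impurities, and they name a theory beyond the exponential approximation as the outstanding challenge. Later work has treated the phase diagram of the iTQF \cite{RP} and related forms of one-dimensional long-range order \cite{ASSS,TMMM}. To our knowledge, both questions about the rate have remained open.

\subsection{Main results}

Let $g$ be the amplitude of a phase slip. At $T=0$, a single phase-slip center has the rate
\be
\Gamma_0={|g|^2\over n_sv}\,\sqrt{v_c\over\pi v}\;e^{-v_c/v}.
\label{G0}
\ee
Our central result concerns a clean flat edge with $\bar h$ atoms per site. Let $q$ be $2\pi$ times the distance from $\bar h$ to the nearest integer. The rate per site is
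\be
\Gamma_q=\sqrt{\pi\over2}\;{|g|^2e^{z^2}\over n_sv^2}\;e^{-v_q/v}\,[1+O(v)],
\label{Gq}
\ee
with an extra factor of 2 at $q=\pi$. Here
\be
v_q=v_c\,e^{2z^2},\qquad \erfi z\equiv{2\over\sqrt\pi}\int_0^ze^{t^2}dt={q\over2v_c}.
\label{vq}
\ee
Since $v_q>v_c$ for $q\neq0$, Equation~\ref{old} overestimates the rate on such an edge exponentially. Equations~\ref{G0} and \ref{Gq} are two cases of a general formula, Equation~\ref{master}, which also covers disordered and tilted edges.

All results refer to the harmonic theory in which Equation~\ref{old} was derived, and to the order $|g|^2$ corresponding to one instanton pair. Within this setting, the rates are either exact or asymptotic with controlled errors.

\subsection{Related ideas}

Phase-slip rates in Luttinger liquids (LL) are well studied \cite{KPS,BGB,DP}. Khlebnikov showed that momentum conservation in a uniform LL makes the instanton complex and suppresses the rate \cite{Khlebnikov}. Our treatment of the emitted quanta follows the $P(E)$ theory of Coulomb blockade \cite{Devoret,IN}. The correlator of a single center turns out to be that of an $RC$ line \cite{IN}, or of a sub-Ohmic bath \cite{Leggett,Weiss}, so the functions appearing in Equations~\ref{G0} and \ref{GT} are known in those settings. The saddle-point method we use goes back to Daniels \cite{Daniels}, and joint distributions of a sum and a sum of squares are studied in the theory of self-normalized sums \cite{LMRS,JSZ}.

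\subsection{Outline}

In Section~\ref{sec2}, we express the rate through the distribution of the emitted momentum and energy, and we prove the saddle-point estimate used afterwards. In Section~\ref{sec3}, we derive Equations~\ref{G0}--\ref{vq} and apply them to flat and tilted edges. Section~\ref{sec4} treats bottlenecks, finite temperature, the iTQF, and finite compressibility. We close with the limits of the theory.

\section{PHASE SLIPS AS EMISSION OF SUPERCLIMBING MODES}
\label{sec2}

\subsection{Effective theory}

The TQF Hamiltonian is \cite{RKPS,review}
\be
H_0=\int dx\left[{\chi\over2}(\partial_xh)^2+{n_s\over2}(v+\partial_x\phi)^2\right],\qquad [h(x),\phi(x')]=i\delta(x-x'),
\label{H0}
\ee
with $D=\sqrt{n_s\chi}$. The height $h$ counts atoms per site. Define $\theta$ by $\partial_x\theta=h$. The operator $e^{2\pi i\theta(x)}$ shifts $\partial_x\phi(x')$ by $-2\pi\delta(x-x')$, so it creates a phase slip at $x$. The instanton gas of Reference~\cite{RKPS} is generated by the perturbation
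\be
H_1=-\sum_{x\in\mathbb Z}\left[g_x\,e^{2\pi i\theta(x)}+{\rm H.c.}\right].
\label{H1}
\ee
The points $x$ are integers because adding a complete row of atoms, $\theta\to\theta+x$, is a symmetry of the crystal. A clean edge has $g_x=g$, and a single center has $g_x=g\,\delta_{x,0}$. A periodic dependence of $g$ on $h$ adds nothing new on a clean edge, since $\theta(x)+mh(x)=\theta(x+m)$ up to higher gradients.

Under the evolution with $H_0$,
\be
\theta(x,t)=\bar\theta(x)-n_svt+\vartheta(x,t),\qquad \bar\theta(x)=\bar hx+{s\over2}x^2,
\label{theta}
\ee
where $s$ is the mean slope of the edge, fixed by the boundary conditions. The fluctuating part has the Lagrangian density $\dot\vartheta^2/2n_s-\chi(\partial_x^2\vartheta)^2/2$. On a ring of length ${\cal L}$,
\be
\vartheta(x,t)=\sum_{k\ne0}\sqrt{n_s\over2\omega_k{\cal L}}\left(a_ke^{ikx-i\omega_kt}+{\rm H.c.}\right).
\label{modes}
\ee
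We take ${\cal L}\to\infty$. The second term of Equation~\ref{theta} shows that a slip releases the energy
\be
E=2\pi n_sv=2\alpha Dv,\qquad \alpha\equiv{\pi n_s\over D}={2v_c\over\pi}.
\ee

\subsection{Golden rule and emission statistics}

Restrict $H_1$ to $L$ sites and put $A_x=g_xe^{2\pi i\bar\theta(x)}$. The golden rule gives the total rate
\be
\sum_{x,x'}A_xA^*_{x'}\int dt\,e^{iEt}\,C(x'-x,t),\qquad
C(x,t)=\big\langle e^{-2\pi i\vartheta(x,t)}e^{2\pi i\vartheta(0,0)}\big\rangle .
\label{golden}
\ee
The average is Gaussian. At $T=0$, Equation~\ref{modes} yields
\be
C(x,t)=\exp\left[-\alpha\int_{-\infty}^\infty{dk\over k^2}\left(1-e^{ikx-iDk^2t}\right)\right],
\label{C}
\ee
with the principal value taken at $k=0$. No ultraviolet cutoff is needed.

One elementary bound controls the convergence of our integrals. Since $1-\cos u\ge u^2/3$ for $|u|\le2$, for any $\varrho\ge\max(|\xi_1|,|\xi_2|^{1/2})$ we have
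\be
\int_{-1/\varrho}^{1/\varrho}{dk\over k^2}\left[1-\cos(\xi_1k+\xi_2k^2)\right]\ge{2\over9}\left({\xi_1^2\over\varrho}+{\xi_2^2\over\varrho^3}\right).
\label{basic}
\ee
In particular, $|C(x,t)|\le\exp[-{2\over9}\alpha\max(|x|,\sqrt{D|t|})]$. We may therefore divide Equation~\ref{golden} by $L$ and let $L\to\infty$ term by term. The rate per site is
\be
\Gamma=\sum_{r\in\mathbb Z}c_r\int dt\,e^{iEt}\,C(r,t),\qquad c_r=\lim_{L\to\infty}{1\over L}\sum_{x=1}^LA_xA^*_{x+r},
\label{persite}
\ee
for any bounded sequence $g_x$ for which the limits $c_r$ exist.

Equation~\ref{C} is a characteristic function. Let momenta $k_j$ be emitted as a Poisson process with the intensity $\nu(dk)=\alpha\,dk/k^2$. Then $C=\langle e^{iQx-i{\cal E}t}\rangle$, where $Q=\sum_jk_j$ is summed with a symmetric cutoff at small $k$, and ${\cal E}=\sum_jDk_j^2$. As $C$ is integrable, $(Q,{\cal E})$ has a continuous probability density $P(q,E)$, which is even in $q$.

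The sequence $c_r$ is positive definite, so $c_r=\int_{(-\pi,\pi]} e^{-iqr}\sigma(dq)$ with a positive measure $\sigma$. This measure is the diffraction spectrum of the amplitudes $A_x$. We extend it periodically and apply Poisson summation to Equation~\ref{persite}:
\be
\Gamma=4\pi^2\int_{-\infty}^\infty P(q,E)\,\sigma(dq).
\label{master}
\ee
The summation is legitimate because $C$ decays exponentially in $r$, and $P$ does so in $q$ (Equation~\ref{tail} below).

\subsection{Saddle point with an error bound}
\label{saddle}

Let $X\in\mathbb R^d$ be the sum of Poisson points $w$ with the intensity $\nu$, and let $P(X)$ be its density. Put
\be
W(\lambda)=-\ln\langle e^{-\lambda\cdot X}\rangle=\int\left(1-e^{-\lambda\cdot w}\right)\nu(dw).
\ee
The reweighted density $\tilde P(X)=e^{W-\lambda\cdot X}P(X)$ has the characteristic function $e^{W(\lambda)-W(\lambda-i\xi)}$. It thus belongs to the Poisson process with the intensity $e^{-\lambda\cdot w}\nu$. Its mean is $\nabla W$ and its covariance is $\Sigma=-\nabla\nabla W$.

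Suppose that, after rescaling the axes, the new intensity equals $N\mu$, where $N$ is large and
\be
\int\left(|w|^2+|w|^4\right)d\mu\le M,\qquad \int(1-\cos\xi\cdot w)\,d\mu\ge c\ln(1+|\xi|^2)\quad\mbox{for all }\xi .
\label{cond}
\ee
We claim that, with constants depending only on $c$, $M$, and $d$,
\be
P(X)\le{\rm const}\,{e^{-W+\lambda\cdot X}\over\sqrt{\det\Sigma}}\qquad\mbox{for all }X,
\label{upper}
\ee
\be
P(X)={e^{-W+\lambda\cdot X}\over\sqrt{\det(2\pi\Sigma)}}\,[1+O(1/N)]\qquad\mbox{at }X=\nabla W.
\label{local}
\ee

Both statements are invariant under rescaling, so we prove them in the rescaled variables. The centered characteristic function of $\tilde P$ is $e^{N\psi}$, where
\[
\psi(\xi)=\int\left(e^{i\xi\cdot w}-1-i\xi\cdot w\right)d\mu .
\]
By Equation~\ref{cond}, $|e^{N\psi}|\le(1+|\xi|^2)^{-cN}$, and the eigenvalues of $\Sigma$ lie between $2cN$ and $MN$. Fourier inversion gives $\tilde P\le{\rm const}\,N^{-d/2}$, which is Equation~\ref{upper}.

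The same bound shows that the region $|\xi|>N^{-1/3}$ contributes $O(e^{-c'N^{1/3}})$ to the inversion integral, with some $c'>0$. In the remaining region $N|\xi|^3\le1$, and Taylor expansion gives
\[
e^{N\psi}=e^{-\xi\cdot\Sigma\xi/2}\left[1-{iN\over6}\int(\xi\cdot w)^3d\mu+O\!\left(N|\xi|^4+N^2|\xi|^6\right)\right].
\]
At $X=\nabla W$, the cubic term integrates to zero because it is odd, and the remainder has relative size $O(1/N)$. This proves Equation~\ref{local}.

\section{MULTI-EXCITATION DECAY}
\label{sec3}

\subsection{A single center}

For one center, Equation~\ref{golden} gives $\Gamma_0=2\pi|g|^2P(E)$, where $P(E)=\int P(q,E)\,dq$. The integral
\be
\int_{-\infty}^\infty{dk\over k^2}\left(1-e^{-bk^2}\right)=2\sqrt{\pi b}
\label{root}
\ee
shows that $\langle e^{-\tau{\cal E}}\rangle=e^{-W_0}$ with $W_0=2\alpha\sqrt{\pi D\tau}$. This is the instanton attraction found in Reference~\cite{RKPS}. The inverse Laplace transform of $e^{-a\sqrt\tau}$ is $a(4\pi E^3)^{-1/2}e^{-a^2/4E}$. Here $a^2/4E=v_c/v$, so
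\be
P(E)={1\over E}\sqrt{v_c\over\pi v}\;e^{-v_c/v}.
\label{PE}
\ee
Equation~\ref{G0} follows, with no restriction on $v$.

The Josephson relation $\Delta\mu=2\pi\Gamma_0$ now gives the I-V curve $\Delta\mu\propto v^{-3/2}e^{-v_c/v}$. The master curve used to analyze the helium data is $\Delta\mu\propto v\,e^{-v_c/v}$ \cite{RKPS,review}. The difference matters in the measured range. The low-temperature slope $d\ln v/d\ln\Delta\mu\approx0.24$ quoted in Reference~\cite{RKPS} corresponds to $v_c/v\approx5.7$ on the first curve and to $v_c/v\approx3.2$ on the second.

\subsection{Instantons at finite momentum}

To find $P(q,E)$, take $X=(Q,{\cal E})$ and $\lambda=(-y,\tau)$:
\be
W(y,\tau)=\alpha\int{dk\over k^2}\left(1-e^{-Dk^2\tau}\cosh ky\right).
\ee
This is the action of an instanton pair with the imaginary spatial separation $iy$. Put $z=y/(2\sqrt{D\tau})$. Two derivatives with respect to $y$ leave a Gaussian integral,
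\be
-\partial_y^2W={1\over D}\,\partial_\tau W=\alpha\int dk\,e^{-Dk^2\tau+ky}=\alpha\sqrt{\pi\over D\tau}\;e^{z^2}.
\label{heat}
\ee
Integrating from $y=0$, where $W=W_0$ and $\partial_yW=0$, we get
\be
-\partial_yW=\pi\alpha\erfi z,\qquad W=2\alpha\sqrt{\pi D\tau}\left(e^{z^2}-\sqrt\pi\,z\erfi z\right).
\ee
The saddle-point equations $-\partial_yW=q$ and $\partial_\tau W=E$ have the unique solution
\be
\erfi z={q\over2v_c},\qquad \sqrt{D\tau}={\sqrt\pi\,e^{z^2}\over2v}.
\label{sol}
\ee
At this point $yq=2\pi\alpha\sqrt{D\tau}\,z\erfi z$ and $\tau E=\alpha\sqrt{\pi D\tau}\,e^{z^2}$. Therefore
\be
W+yq-\tau E=\alpha\sqrt{\pi D\tau}\,e^{z^2}={v_ce^{2z^2}\over v}={v_q\over v}.
\ee

The covariance is also a Gaussian integral,
\be
\Sigma=\alpha\int dk\,e^{-Dk^2\tau+ky}\begin{pmatrix}1&Dk\\ Dk&D^2k^2\end{pmatrix}.
\ee
By Equation~\ref{heat}, the scalar weight has total mass $E/D$, and its variance in $k$ is $1/(2D\tau)$. Hence $\det\Sigma=E^2/(2D\tau)$.

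It remains to check Equation~\ref{cond}. With $p=k\sqrt{D\tau}$ and $w=(p,p^2)$, the reweighted intensity is
\be
N\,e^{-p^2+2zp}\,{dp\over p^2},\qquad N=\alpha\sqrt{D\tau}={v_ce^{z^2}\over\sqrt\pi\,v}.
\label{scaled}
\ee
The required moments are bounded when $z$ is bounded. For $|p|\le1$ the exponential is at least $e^{-1-2|z|}$. Equation~\ref{basic} with $\varrho=\max(1,|\xi_1|,|\xi_2|^{1/2})$ then bounds the second integral in Equation~\ref{cond} from below by ${\rm const}\cdot\min(|\xi|^2,|\xi|^{1/2})$, which suffices. Equation~\ref{local} gives
\be
P(q,E)={e^{z^2}\over\sqrt{8\pi}\,vE}\;e^{-v_q/v}\,[1+O(v)],
\label{PqE}
\ee
uniformly for $q$ in any bounded interval. Equation~\ref{upper}, used at the saddle point of a fixed $q_1\ge0$, covers all larger momenta:
\be
P(q,E)\le{{\rm const}\over v^2}\exp\left[-{v_{q_1}+\sqrt\pi\,z_1e^{z_1^2}(|q|-q_1)\over v}\right],\qquad |q|\ge q_1,
\label{tail}
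\ee
where $z_1=z(q_1)$.

The velocity $v_q$ increases strictly with $|q|$. Its limiting forms are
\be
v_q\simeq v_c+{\pi q^2\over8v_c}\quad(|q|\ll v_c),\qquad
v_q\simeq{\pi q^2\over4v_c}\ln{|q|\over v_c}\quad(|q|\gg v_c).
\label{limits}
\ee
As a check, integrating Equation~\ref{PqE} over $q$ with the first form reproduces the exact Equation~\ref{PE}, including its prefactor.

We can now read off the exponent for any edge. Let $q_0$ be the distance from the origin to the support of $\sigma$. Then
\be
\lim_{v\to0}\,v\ln\Gamma=-v_{q_0}.
\label{rule}
\ee
For the lower bound, restrict Equation~\ref{master} to small neighborhoods of $\pm q_0$ and use Equation~\ref{PqE}. For the upper bound, use Equation~\ref{PqE} at $|q|\le2\pi$ and Equation~\ref{tail} beyond. Thus the exponent of Equation~\ref{old} is correct if and only if the diffraction spectrum reaches $q=0$.

\subsection{Flat edge: competition with impurities}

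For $s=0$ and $g_x=g$, we have $c_r=|g|^2e^{-2\pi i\bar hr}$. The spectrum consists of Bragg peaks, and
\be
\Gamma=4\pi^2|g|^2\sum_{m\in\mathbb Z}P\big(2\pi(\bar h+m),E\big).
\ee
The released momentum is fixed by the filling, modulo $2\pi$. (The estimate in Reference~\cite{RKPS} used $2\pi n_s$ for it.) By Equation~\ref{tail}, only the peak nearest to the origin matters, and two peaks tie at half-integer $\bar h$. Inserting Equation~\ref{PqE} proves Equation~\ref{Gq}.

Now let impurities add independent random contributions $\delta g_x$ to $g$, with zero mean and variance $\Delta^2$. This adds the flat background $\Delta^2dq/2\pi$ to $\sigma$. The impurity rate per site is then Equation~\ref{G0} with $|g|^2\to\Delta^2$. For $q<\pi$,
\be
{\Gamma_{\rm clean}\over\Gamma_{\rm imp}}={|g|^2\over\Delta^2}\,{\pi e^{z^2}\over\sqrt{2v_cv}}\;e^{-(v_q-v_c)/v}\,[1+O(v)],
\label{ratio}
\ee
and the ratio is twice this at $q=\pi$.

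Equation~\ref{ratio} answers the question of Reference~\cite{review}. At integer filling it diverges as $v^{-1/2}$, so multi-excitation decay wins at small velocity for any fixed disorder. At every other filling, arbitrarily weak disorder eventually wins. With logarithmic accuracy, this happens below $v\approx(v_q-v_c)/\ln(|g|^2/\Delta^2)$.

\subsection{Tilted edge}

Tilted edges are of special interest because their jogs can protect the TQF from the Peierls potential \cite{YK,review}. For $g_x=g$,
\[
A_xA^*_{x+r}=|g|^2e^{-2\pi i(\bar hr+sr^2/2)}\,e^{-2\pi isrx}.
\]
The average over $x$ vanishes unless $sr$ is an integer. If $s$ is irrational, only $r=0$ survives in Equation~\ref{persite}, and
\be
\Gamma=\Gamma_0\qquad(s\mbox{ irrational})
\label{irr}
\ee
at every velocity. Each site of a perfectly clean edge then acts as an independent impurity.

If $s=a/b$ in lowest terms, the surviving distances are $r=bn$. Since $n^2-n$ is even, $c_r=|g|^2e^{-2\pi ir(\bar h+a/2)}$ at these distances. It follows that
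\be
\Gamma={4\pi^2|g|^2\over b}\sum_{m\in\mathbb Z}P\left(2\pi\Big(\bar h+{a\over2}+{m\over b}\Big),E\right).
\ee
The nearest peak lies at a distance $q_0\le\pi/b$ from the origin. At small $v$, the rate is $1/b$ times Equation~\ref{Gq} with $q=q_0$, doubled if $q_0=\pi/b$. The exponent can thus exceed $v_c/v$ only at rational slopes. By Equation~\ref{limits}, $v_{q_0}-v_c$ is at most about $\pi^3/(8v_cb^2)$ for large $b$.

\section{BOTTLENECKS, TEMPERATURE, AND RESERVOIRS}
\label{sec4}

\subsection{Bottleneck: an anomalous exponent}

In helium, phase slips are believed to occur where the stiffness is locally reduced \cite{KPPS}. We describe a short bottleneck at the center by
\be
{1\over n_s(x)}={1+\ell\,\delta(x)\over n_s}.
\ee
The length $\ell\ge0$ is that of a uniform segment with the same phase drop. The released energy is still $E=2\pi n_sv$, with $v$ measured away from the bottleneck.

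The bottleneck adds a point mass $\ell/n_s$ to the field $\vartheta$. The Euclidean propagator of $\vartheta(0)$ becomes
\be
G={G_0\over1+\ell\omega^2G_0/n_s},\qquad G_0=\int{dk\over2\pi}\,{n_s\over\omega^2+D^2k^4}={n_s\over\sqrt{8D}\,|\omega|^{3/2}}.
\ee
The continuation $|\omega|\to-i\omega$ meets no poles, and the emission intensity is $4\pi\,{\rm Im}\,G\,d\omega$. In terms of $k=\sqrt{\omega/D}>0$,
\be
\nu(dk)={2\alpha\,dk\over k^2\left(1+\ell k/2+\ell^2k^2/8\right)}.
\ee
Put $\varkappa=\ell k/2$, $B=4D\tau/\ell^2$, and $\eta=\alpha\ell$. Then $W=W_0+\delta W$, where
\be
\delta W=-\eta\int_0^\infty{d\varkappa\over\varkappa}\,Y(\varkappa)\left(1-e^{-B\varkappa^2}\right),\qquad Y={2+\varkappa\over2+2\varkappa+\varkappa^2}.
\ee
Cut the integral off at $\varkappa=\delta\to0$. Since $Y/\varkappa$ is the derivative of $\ln(\varkappa/\sqrt{2+2\varkappa+\varkappa^2})$, the term without the Gaussian gives $\ln(\sqrt2/\delta)$. Since $Y=1+O(\varkappa)$, the Gaussian term gives ${1\over2}[\gamma+\ln(B\delta^2)]+O(B^{-1/2})$, where $\gamma$ is Euler's constant. Hence
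\be
\delta W=-{\eta\over2}\ln(2e^\gamma B)+O(B^{-1/2}).
\ee

Because $0<Y\le1$, both $\tau\partial_\tau\delta W$ and $\tau^2\partial_\tau^2\delta W$ are bounded, whereas $W_0$ is of order $1/v$. The saddle point $\tau=\pi/(4Dv^2)$ and the variance therefore change by relative amounts $O(v)$. The exponent changes by the value of $\delta W$ at the unperturbed saddle point, plus $O(v)$. For $B\ge1$, the intensity is smaller than at $\ell=0$ and is at least $2/5$ of it for $p\le1$, so Equation~\ref{cond} still holds. At fixed $\ell$, Equation~\ref{local} gives
\be
\Gamma=\Gamma_0\left({\sqrt{2\pi e^\gamma}\over\ell v}\right)^{\eta}[1+O(v)],\qquad \eta={2v_c\ell\over\pi}.
\label{link}
\ee
The asymptotic exponent is set by the stiffness away from the bottleneck, while the prefactor $v^{-3/2-\eta}$ has a nonuniversal power.

The center may also pin the edge through a potential depending on $h(0)$. Such a potential acts only on the part of $\vartheta$ that is odd in $x$, whereas $\vartheta(0)$ belongs to the even part. Equations~\ref{G0} and \ref{link} are therefore unaffected by it.

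\subsection{Finite temperature}

At $T>0$, Equation~\ref{modes} gives
\be
-\ln|C(r,t)|=\alpha\int{dk\over k^2}\,\coth{\omega_k\over2T}\,\left(1-\cos kr\,\cos\omega_kt\right).
\ee
For $r\ne0$, the integrand behaves as $Tr^2/Dk^2$ at small $k$, so $C(r,t)=0$. On a long ring, the divergence becomes the factor $\exp(-\pi^2T{\cal L}r^2/6\chi)$. Physically, a thermally rough edge samples all fillings. The rate per site of an infinite edge thus equals the rate of a single center, whatever the filling and slope. The Bragg peaks of Section~\ref{sec3} require taking $T\to0$ before ${\cal L}\to\infty$.

At $r=0$, quanta are emitted and absorbed with the intensities $(1+n_k)\nu$ and $n_k\nu$, where $n_k$ is the Bose function. With $\beta=1/T$,
\be
W(\tau)=\alpha\int{dk\over k^2}\,{(1-e^{-\omega_k\tau})(1-e^{-\omega_k(\beta-\tau)})\over1-e^{-\beta\omega_k}}.
\ee
Expand the denominator in a geometric series and apply Equation~\ref{root}. This gives $W=(4v_c/v_T)f(u)$, where $u=\tau T$, $v_T=\sqrt{\pi T/D}$, and
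\be
f(u)=\sum_{n=0}^\infty\left(\sqrt{n+u}+\sqrt{n+1-u}-\sqrt n-\sqrt{n+1}\right).
\ee
The saddle-point equation is $f'(u)=v/v_T$. It has one solution in $0<u\le1/2$, because $f'$ decreases there from infinity to zero.

In the variables $p=k\sqrt{D\tau}$ and $N=\alpha\sqrt{D\tau}$, the reweighted intensities at $w=\pm p^2$ are $N\,dp/p^2$ times
\[
{e^{-p^2}\over1-e^{-p^2/u}}\qquad\mbox{and}\qquad{e^{p^2}\over e^{p^2/u}-1}.
\]
For $u\le1/2$, both factors are at most $1/(2\sinh p^2)$, and the first is at least $e^{-p^2}$. Together with Equation~\ref{basic}, this establishes Equation~\ref{cond} uniformly in $u$. We obtain
\be
\Gamma={|g|^2\over T}\sqrt{\pi v_T\over2v_c|f''(u)|}\;\exp\left\{-{4v_c\over v_T}\left[f(u)-uf'(u)\right]\right\}\left[1+O\!\left({v+v_T\over v_c}\right)\right].
\label{GT}
\ee
By detailed balance, the chemical potential drop per center is $\Delta\mu=2\pi\Gamma(1-e^{-E/T})$.

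For $v\gg v_T$, we have $f\simeq\sqrt u$, and Equation~\ref{G0} is recovered as $T\to0$. The exponent crosses over at $T\sim Dv^2$, which is the energy of one emitted quantum and is much smaller than $E$. For $v\to0$, the response is Ohmic:
\be
{\Delta\mu\over n_sv}\simeq{4\pi^2|g|^2\over T^2}\sqrt{\pi v_T\over(2^{3/2}-1)\zeta(3/2)\,v_c}\;\exp\left[-{(4-\sqrt2)\,\zeta(3/2)\over\pi}\,{v_c\over v_T}\right].
\ee
Here we evaluated $f(u)=\zeta(-{1\over2},u)+\zeta(-{1\over2},1-u)-2\zeta(-{1\over2})$ and its second derivative at $u=1/2$. The resistance vanishes as $T^{-7/4}e^{-\sqrt{T_0/T}}$, with $T_0\approx1.47\,Dv_c^2$.

\subsection{Incoherent transverse quantum fluid}

The iTQF phase action has the kernel $K_b|\omega|+n_sk^2$, where $K_b$ characterizes the reservoirs. Its instanton interaction, which is the propagator of $\vartheta$, is $n_s/[|\omega|(|\omega|+D_bk^2)]$ with $D_b=n_s/K_b$ (Equation~14 of Reference~\cite{KPRS}). Continuation to real frequencies gives the emission intensity
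\be
\nu(dk\,d\omega)={2n_sD_bk^2\over\omega\,(\omega^2+D_b^2k^4)}\,dk\,d\omega,\qquad\omega>0 .
\ee
Consider $-\ln|C(r,t)|=\int(1-\cos kr\cos\omega t)\,d\nu$. At small $\omega$, integration over $k$ leaves $2\pi K_b|r|\,d\omega/\omega$. The logarithm in the spatial interaction of Reference~\cite{KPRS} is thus cut off by the lowest reservoir frequency. For infinite reservoirs, $C(r,t)=0$ at $r\ne0$, even at $T=0$.

At $r=0$, integration over $k$ gives $\sqrt2\,\pi n_sD_b^{-1/2}\omega^{-3/2}d\omega$. The corresponding TQF intensity is $\pi n_sD^{-1/2}\omega^{-3/2}d\omega$. Equations~\ref{G0} and \ref{GT} therefore give the rate per site of a clean iTQF at any filling, after the substitution
\be
D\to D_b/2,\qquad v_c\to\pi^2K_b .
\ee
This confirms the exponent of Reference~\cite{KPRS} and supplies its prefactor. It also shows a qualitative difference between the two fluids: the reservoirs record the position of each slip, so the iTQF has no momentum constraint.

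\subsection{Crossover to the Luttinger liquid}

Finally, add the confining energy density $\chi(h-\bar h)^2/2\Lambda^2$ to a flat edge at $T=0$. Now $\omega_k=D|k|\sqrt{k^2+\Lambda^{-2}}$ and $\nu(dk)=\pi n_s\,dk/\omega_k$. The long-wavelength theory is an LL with the parameter $K=\alpha\Lambda$. For a single center, Equation~\ref{local} gives the parametric solution
\begin{align}
\Gamma&=|g|^2\sqrt{2\pi\over\Sigma}\;e^{-S}\left[1+O\!\left({v\over v_c}+{1\over K}\right)\right],&
v&=\int_0^\infty e^{-\omega_k\tau}dk,\nonumber\\
S&=2\pi n_s\int_0^\infty{1-(1+\omega_k\tau)e^{-\omega_k\tau}\over\omega_k}\,dk,&
\Sigma&=2\pi n_s\int_0^\infty\omega_ke^{-\omega_k\tau}dk .
\label{LL}
\end{align}

To check Equation~\ref{cond}, let $k(\omega)$ be the inverse dispersion, $w=\omega\tau$, and $N=2\pi n_sk'(1/\tau)$. Then $d\mu=[k'(w/\tau)/k'(1/\tau)]\,e^{-w}dw/w$. The function $k'(\omega)$ decreases and $\omega k'(\omega)$ increases. The ratio in brackets is therefore at most $\max(1,1/w)$, and it is at least unity for $w\le1$. Both conditions follow. Also, $k(1/\tau)$ is of order $v$, so $1/N$ is of order $(v+1/\Lambda)/\alpha$, which gives the stated error.

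Equation~\ref{LL} reduces to Equation~\ref{G0} as $\Lambda\to\infty$, and to the LL law $\Gamma\propto v^{2K-1}$ as $v\to0$. On the clean edge, $\omega_k\ge D|k|/\Lambda$ implies ${\cal E}\ge D|Q|/\Lambda$. The multi-excitation channel thus closes completely at $v<q/2K$.

\section{CONCLUSIONS AND OUTLOOK}

At zero temperature, the decay rate of a supercurrent in the TQF is the overlap of two objects. One is the universal distribution $P(q,E)$ of the emitted momentum and energy. The other is the diffraction spectrum of the phase-slip amplitudes, which contains the filling, the tilt, and the disorder.

The amplitude $g$ is a microscopic input that we have not computed. It can be fixed by an equilibrium calculation. On a ring with one center and half a flux quantum, Equation~\ref{modes} gives the first-order level splitting $2|g|e^{-2\pi^2\langle\vartheta^2\rangle}=2|g|e^{-v_c{\cal L}/6}$.

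We have not proved that terms outside Equations~\ref{H0} and \ref{H1}, or higher orders in $g$, are harmless. For them we have only estimates. The emitted quanta have momenta of order $v$, so bulk terms with two additional gradients should change the action by $O(v)$ and leave the prefactors intact. Virtual instanton pairs should renormalize the couplings, including $\ell$ at a center. The Peierls potential remains relevant on a flat edge. Equation~\ref{LL} suggests that it can be ignored in the prefactor when $v^3\Lambda^2\gg v_c$, with $\Lambda$ the corresponding crossover length.

\section{SUMMARY POINTS}

\begin{enumerate}
\item A phase slip that transfers momentum $q$ to the superclimbing modes has the exponent $v_ce^{2z^2}/v$, where $\erfi z=q/2v_c$.
\item On a flat edge at $T=0$ and small $v$, multi-excitation decay dominates over impurity-assisted decay only at integer filling.
\item Irrational tilt, thermal roughness, and infinite transverse reservoirs each turn every site into an independent phase-slip center.
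\item The zero-temperature prefactor scales as $v^{-2}$ for a clean edge of rational slope, as $v^{-3/2}$ for independent centers, and as $v^{-3/2-\eta}$ for a bottleneck.
\end{enumerate}

\section{FUTURE ISSUES}

\begin{enumerate}
\item The helium I-V data should be reanalyzed with Equations~\ref{link} and \ref{GT}.
\item The crossover to the LL remains to be calculated for the full periodic Peierls potential.
\item At rational filling, several simultaneous slips can release zero total momentum. Their competition with Equation~\ref{Gq} requires higher orders in $g$.
\end{enumerate}

\end{document}
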